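\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[headings]{fullpage}

\newtheorem*{ufact}{Fact}
\newtheorem*{uconj}{Conjecture}
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\newtheorem*{THMC}{Theorem C}
\newtheorem*{THMD}{Theorem D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem*{udef}{Definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\nacc}{nacc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\drop}{drop}
\DeclareMathOperator{\Add}{Add}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
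\newcommand\PP{\mathbb P}

\title{Absorbing distributive forcing into Aronszajn trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Brodsky and Rinot obtained a normal $\lambda$-distributive $\lambda^+$-Aronszajn tree, for $\lambda$ singular, from \textsf{GCH} and a square principle.
We show that if $2^\lambda=\lambda^+$ and there is any $\lambda^+$-Aronszajn tree, then every ${<}\lambda$-strategically closed poset of size $\lambda^+$ embeds completely into the Boolean completion of a $\lambda$-distributive one.
Under \textsf{GCH} and $\square^*_\lambda$, this extends to all $\lambda$-distributive posets of size $\lambda^+$.

Two further results need no diamond. At every inaccessible $\kappa$ that is not weakly compact, the distributive $\kappa$-Aronszajn trees absorb all distributive posets of size $\kappa$.
At a singular strong limit $\lambda$ with $\square_\lambda$, whatever the value of $2^\lambda$, a normal $\lambda$-distributive $\lambda^+$-Aronszajn tree exists iff some atomless poset of size $\lambda^+$ is $\lambda$-distributive.
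\end{abstract}
\maketitle

\section*{Introduction}

Let $\kappa$ be a regular uncountable cardinal. A \emph{$\kappa$-tree} is a tree of height $\kappa$ whose levels have size less than $\kappa$.
It is \emph{Aronszajn} if it has no cofinal branch, and \emph{normal} if each node has extensions on all higher levels.
We regard trees as notions of forcing, higher nodes being stronger.
A poset is \emph{$\theta$-distributive} if any $\theta$ of its dense open subsets have a dense intersection, and \emph{${<}\kappa$-distributive} if this holds for all $\theta<\kappa$.

Forcing with a normal special $\lambda^+$-tree collapses $\lambda^+$, whereas a normal $\lambda^+$-Souslin tree is $\lambda$-distributive.
At successors of singular cardinals, distributive trees are known to follow from rather weak hypotheses.

\begin{ufact} Suppose that $\lambda$ is singular and $2^\lambda=\lambda^+$. A normal $\lambda$-distributive $\lambda^+$-Aronszajn tree exists in each of the following cases:
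\begin{enumerate}
\item $\square^*_\lambda$ holds (Ben-David and Shelah \cite{BS} for $\lambda$ a strong limit, Brodsky and Rinot \cite{BR} in general);
\item $\lambda$ is a strong limit and $\square(\lambda^+,{<}\lambda)$ holds (Brodsky and Rinot \cite{BR}).
\end{enumerate}
\end{ufact}

Under \textsf{GCH}, this is the main theorem of \cite{BR}. It was aimed at the following problem.

\begin{uconj}[{\cite[Conjecture~3]{BR}}] Under \textsf{GCH}, if the tree property fails at the successor of a singular cardinal $\lambda$, then its failure is witnessed by a normal $\lambda$-distributive tree.
\end{uconj}

We study a more demanding question: which distributive notions of forcing can be carried out by a distributive Aronszajn tree?

\begin{udef} A tree $T$ \emph{absorbs} a poset $\PP$ if there is a $T$-name $\dot G$ for a $\PP$-generic filter over $V$ such that each condition of $\PP$ is forced into $\dot G$ by some node.
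Equivalently, the Boolean completion of $\PP$ embeds completely into that of $T$.
\end{udef}

Call a poset \emph{${<}\lambda$-strategically closed} if it is $\theta$-strategically closed for all $\theta<\lambda$.
The conjecture corresponds to the trivial poset in Clause~(2) of our first result.

\begin{THMA} Suppose that $\lambda$ is singular and $2^\lambda=\lambda^+$. The following are equivalent:
\begin{enumerate}
\item There is a $\lambda^+$-Aronszajn tree;
\item Every ${<}\lambda$-strategically closed poset of size at most $\lambda^+$ is absorbed by a normal $\lambda$-distributive $\lambda^+$-Aronszajn tree;
\item Some normal $\lambda$-distributive $\lambda^+$-Aronszajn tree forces $\square_\lambda$.
\end{enumerate}
\end{THMA}

The closest precedent for Clause~(3) is due to Hayut, Rinot and You \cite{HRY}. They construct a $\lambda^+$-Souslin tree forcing $\square_\lambda$ from a proxy principle that includes $\square^*_\lambda$.
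They also give a model in which the successor of a singular cardinal carries Souslin trees, none of which forces a square.

With a weak square, we determine exactly which posets of size $\lambda^+$ are absorbed.

\begin{THMB} Suppose that $\lambda$ is a singular strong limit, $2^\lambda=\lambda^+$, and $\square^*_\lambda$ holds.
A poset of size at most $\lambda^+$ is absorbed by a normal $\lambda$-distributive $\lambda^+$-Aronszajn tree iff it is $\lambda$-distributive.
\end{THMB}

At inaccessible cardinals, the same characterization requires only the failure of the tree property.

\begin{THMC} Suppose that $\kappa$ is strongly inaccessible and not weakly compact.
A poset of size at most $\kappa$ is absorbed by a normal ${<}\kappa$-distributive $\kappa$-Aronszajn tree iff it is ${<}\kappa$-distributive.

In particular, an inaccessible $\kappa$ is weakly compact iff there is no normal ${<}\kappa$-distributive $\kappa$-Aronszajn tree.
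\end{THMC}

So, under \textsf{GCH}, the statement of the conjecture holds at every regular uncountable cardinal that is not the successor of a regular cardinal.
Some such restriction is necessary, since Jensen showed that \textsf{GCH} is consistent with all $\aleph_1$-Aronszajn trees being special (see \cite{DJ}).

Our last result concerns the hypothesis $2^\lambda=\lambda^+$. The constructions of \cite{BS,BR} use it to obtain a diamond sequence.
It also implies that $\Add(\lambda^+,1)$ is an atomless $\lambda$-distributive poset of size $\lambda^+$.
Under $\square_\lambda$, the existence of one such poset is exactly what is needed.

\begin{THMD} Suppose that $\lambda$ is a singular strong limit and $\square_\lambda$ holds. With no assumption on $2^\lambda$, the following are equivalent:
\begin{enumerate}
\item There is a normal $\lambda$-distributive $\lambda^+$-Aronszajn tree;
\item There is an atomless $\lambda$-distributive poset of size at most $\lambda^+$.
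\end{enumerate}
\end{THMD}

By Easton's lemma, Clause~(2) holds in every $\lambda^+$-cc forcing extension of a model of $2^\lambda=\lambda^+$, as witnessed by the ground model's $\Add(\lambda^+,1)$.

Two questions are left open. We do not know whether $\square^*_\lambda$ can be replaced in Theorem~B by the existence of a $\lambda^+$-Aronszajn tree.
Nor do we know whether the hypotheses of Theorem~D already imply its two clauses.

\subsection*{Conventions} Throughout, $\kappa$ is a regular uncountable cardinal. A poset is \emph{$\theta$-strategically closed} if Even has a winning strategy in the usual game of length $\theta$,
in which two players build a decreasing sequence of conditions, and Even opens with the trivial condition and moves at all even stages, limits included.
For $\lambda$ singular, a poset that is $\theta$-distributive for all $\theta<\lambda$ is $\lambda$-distributive. In particular, this applies to ${<}\lambda$-strategically closed posets.

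\subsection*{Notation} We let $E^\kappa_\theta:=\{\alpha<\kappa\mid\cf(\alpha)=\theta\}$.
For a set of ordinals $C$, its $i^{\text{th}}$ element is $C(i)$, and we let $\acc(C):=\{\alpha\in C\mid\sup(C\cap\alpha)=\alpha>0\}$ and $\nacc(C):=C\setminus\acc(C)$.
For each nonzero limit $\alpha<\kappa$, fix a club $e_\alpha$ in $\alpha$ of order-type $\cf(\alpha)$. Let $e_0:=\emptyset$ and $e_{\alpha+1}:=\{\alpha\}$.
For a club $E\s\kappa$ containing $0$, let $\drop_E(\alpha):=\max(E\cap(\alpha+1))$.

\subsection*{Organization of this paper}
Section~\ref{sec1} describes a scheme that turns an Aronszajn tree and a poset into a new tree. Its parameter is a list of permitted limit nodes, and each later section chooses this list in a different way.

In Section~\ref{sec2}, the list comes from partial squares, which we construct in \textsf{ZFC}. This gives Theorems A and~B (Corollaries \ref{corA} and \ref{corB}).

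In Section~\ref{sec3}, the list comes from a club-guessing lemma for points of large cofinality. This gives Theorem~C (Corollary~\ref{corC}).

In Section~\ref{sec4}, the list is read off the conditions of a distributive poset. This gives Theorem~D (Corollary~\ref{corD}).

\section{Trees with stops}\label{sec1}

In this section we are given three objects.
\begin{itemize}
\item A downward closed $K\s{}^{<\kappa}\kappa$ that is a normal $\kappa$-Aronszajn tree under inclusion.
Any $\kappa$-Aronszajn tree yields one: keep the nodes that have extensions on all higher levels, and replace each by the sequence of its predecessors.
\item A separative poset $\PP=\{p_\eta\mid\eta<\kappa\}$, enumerated with possible repetitions. We take its underlying set to be a subset of $H_\kappa\setminus\kappa$.
\item A sequence $\vec{\mathcal P}=\langle\mathcal P_\gamma\mid\gamma<\kappa\rangle$ of sets of size less than $\kappa$.
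\end{itemize}

A \emph{stop} of a sequence $s:\alpha\to\kappa\cup\PP$ is an ordinal $\beta<\alpha$ with $s(\beta)\in\PP$. The values of $s$ at its stops are the \emph{conditions of $s$}.
A \emph{limit of stops} of $s$ is a nonzero limit ordinal $\gamma\le\alpha$ in which the stops are cofinal.

\begin{defn}\label{deftree} $T(\vec{\mathcal P})$ is the set of all $s\in{}^{<\kappa}(\kappa\cup\PP)$ such that:
\begin{itemize}
\item[(T1)] $s(\beta)\in\{p_\eta\mid\eta\le\beta\}$ for every stop $\beta$, and the conditions of $s$ have a common lower bound;
\item[(T2)] if $\beta<\beta'\le\dom(s)$ and $[\beta,\beta')$ contains no stop, then $s$ agrees on $[\beta,\beta')$ with some node of $K$ of length $\beta'$;
\item[(T3)] $s\restriction\gamma\in\mathcal P_\gamma$ for every limit of stops $\gamma$.
\end{itemize}
\end{defn}

The role of $K$ is to let a node wait arbitrarily long for its next stop, without letting a branch wait forever.

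\begin{lemma}\label{basic} Let $T:=T(\vec{\mathcal P})$, ordered by inclusion.
\begin{enumerate}
\item Suppose that $s\in T$ and $p$ is a lower bound for its conditions. For all large enough $\beta<\kappa$, some node of length $\beta+1$ extends $s$, has $\beta$ as its only new stop, and takes the value $p$ there.
\item $T$ is a normal $\kappa$-tree that absorbs $\PP$.
\item If $f$ is the union of a cofinal branch of $T$, then the limits of stops of $f$ below $\kappa$ form a club, and $f\restriction\gamma\in\mathcal P_\gamma$ for each $\gamma$ in this club.
\end{enumerate}
\end{lemma}
\begin{proof} Clearly, $T$ is downward closed. For $s\in T$, let $\sigma(s):=\sup\{\beta+1\mid\beta\text{ is a stop of }s\}$.

(1) By (T2), $s$ agrees on $[\sigma(s),\dom(s))$ with some $k\in K$ of length $\dom(s)$.
By copying the values of an extension of $k$, we may prolong $s$ within $T$ to any length $\beta$ without adding stops. If $p\in\{p_\eta\mid\eta\le\beta\}$, we may then append $p$.

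(2) Normality was just shown. A node $s$ of length $\alpha$ is determined by $s\restriction\sigma(s)$ and a node of $K$ of length $\alpha$.
The sequence $s\restriction\sigma(s)$ is empty, or belongs to $\mathcal P_{\sigma(s)}$, or consists of a node of length less than $\alpha$ followed by some $p_\eta$ with $\eta<\alpha$.
By induction, then, all levels have size less than $\kappa$.

By (1), every node can be extended by a stop whose value lies below its conditions and in a prescribed dense subset of $\PP$.
So the conditions along a generic branch generate a $\PP$-generic filter. By (1) applied to the empty node, every condition can be forced into this filter.

(3) Suppose that $f$ has no stops from $\beta$ on. For each $\beta'\in(\beta,\kappa)$, pick a node of $K$ of length $\beta'$ that agrees with $f$ on $[\beta,\beta')$.
Then $\kappa$ many of these nodes have the same restriction to $\beta$, and they form a chain in $K$. This is impossible, so the stops of $f$ are cofinal in $\kappa$. Now use (T3).
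\end{proof}

For a $\PP$-generic filter $G$, let $T_G$ denote the set of nodes of $T(\vec{\mathcal P})$ all of whose conditions are in $G$. By (T1), each node belongs to $T_G$ for some $G$.

\begin{lemma}\label{generic} The following hold in $V[G]$.
\begin{enumerate}
\item Suppose that $s\in T_G$, $\alpha<\kappa$, and $D\in V$ is dense open in $T(\vec{\mathcal P})$. Then $s$ has an extension in $T_G\cap D$ that has new stops, all of them above $\alpha$.
\item Suppose that $t$ is the union of a chain in $T_G$, that $\gamma:=\dom(t)$ is a limit of stops of $t$, and that $t\in\mathcal P_\gamma$. Then $t\in T_G$.
\end{enumerate}
\end{lemma}
\begin{proof} If a subset of $G$ belongs to $V$, then some $p\in G$ forces it to be included in the generic filter. By separativity, $p$ is a lower bound for it.

(1) Let $p$ be any lower bound for the conditions of $s$. Use Lemma~\ref{basic}(1) to add a stop above $\alpha$ with value $p$, and then extend into $D$.
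Every lower bound for the conditions of the resulting node extends $p$. As $G$ contains a lower bound for the conditions of $s$, the conclusion follows by genericity.

(2) Since $t\in\mathcal P_\gamma$, we have $t\in V$, so its conditions have a lower bound. Every interval without stops is bounded below $\gamma$, so (T2) is inherited from the chain. The rest is immediate.
\end{proof}

\section{Partial squares and thin families}\label{sec2}

Shelah \cite{Sh91} constructed partial squares at successors of regular cardinals. We need them at successors of singular cardinals.
The next proof uses his method of dropping into a decreasing sequence of clubs \cite[Chapter~III]{Sh94}.
We apply it to the first few points of the intersection of the clubs, because the cofinalities of these points are known.

\begin{lemma}\label{partial} Suppose that $\theta$ is an infinite regular cardinal and $\theta^+<\kappa$.
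There are a sequence $\langle C_\gamma\mid\gamma<\kappa\rangle$ and a stationary $S\s E^\kappa_\theta$ such that, for every $\delta\in S$,
\begin{equation}\tag{$*$}
C_\delta\text{ is a club in }\delta\text{ of order-type }\theta,\text{ and }C_\delta\cap\gamma=C_\gamma\text{ for all }\gamma\in C_\delta.
\end{equation}
\end{lemma}
\begin{proof} For a club $D\s\kappa$ containing $0$, $j<\theta^+$ and $\gamma<\kappa$, define a subset of $\gamma$ by
$$P^{D,j}_\gamma:=\begin{cases}
\{\drop_D(\alpha)\mid\alpha\in e_\gamma\},&\text{if }\omega\le\cf(\gamma)\le\theta;\\
\{\drop_D(e_\gamma(j))\},&\text{if }\cf(\gamma)=\theta^+;\\
\emptyset,&\text{otherwise}.
\end{cases}$$
By recursion on $\gamma$, let $C^{D,j}_\gamma:=\bigcup\{C^{D,j}_\beta\cup\{\beta\}\mid\beta\in P^{D,j}_\gamma\}$.
Let $S^{D,j}$ be the set of $\delta\in E^\kappa_\theta$ at which this sequence satisfies $(*)$. Towards a contradiction, suppose that every $S^{D,j}$ is nonstationary.

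As $\theta^+<\kappa$, we can build a decreasing sequence $\langle E_k\mid k<\theta^+\rangle$ of clubs containing $0$,
such that $E_{k+1}\s\acc(E_k)\cup\{0\}$ and $E_{k+1}\cap S^{E_k,j}=\emptyset$ for all $j,k<\theta^+$. Put $E:=\bigcap_{k<\theta^+}E_k$ and $\delta:=E(\theta)$.

For $i<\theta$, the sequence $\langle\min(E_k\setminus(E(i)+1))\mid k<\theta^+\rangle$ is strictly increasing and bounded by $E(i+1)$. Its supremum belongs to $E$, and hence equals $E(i+1)$.
Thus $\cf(E(i+1))=\theta^+$. Fix $j<\theta^+$ such that $e_{E(i+1)}(j)>E(i)$ for all $i<\theta$.
Then $P^{E,j}_{E(i+1)}=\{E(i)\}$ for all $i<\theta$. For a nonzero limit $i\le\theta$, the set $P^{E,j}_{E(i)}$ is a cofinal subset of $E\cap E(i)$.

For each $\alpha<\kappa$, the sequence $\langle\drop_{E_k}(\alpha)\mid k<\theta^+\rangle$ is nonincreasing, so it is eventually constant, with value $\drop_E(\alpha)$.
Only $\theta$ many ordinals $\alpha$ are used in computing the sets $P^{E,j}_{E(i)}$ for $i\le\theta$.
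So there is $k<\theta^+$ such that $P^{E_k,j}_{E(i)}=P^{E,j}_{E(i)}$ for all $i\le\theta$.
By induction on $i\le\theta$, it follows that $C^{E_k,j}_{E(i)}=E\cap E(i)$. Therefore $\delta\in S^{E_k,j}$, contradicting $\delta\in E_{k+1}$.
\end{proof}

For the rest of this section, $\lambda$ is a singular cardinal and $\kappa=\lambda^+$.

\begin{defn} A family $\mathcal C$ of bounded subsets of $\kappa$ is \emph{thin} if it is closed under initial segments, and every $\gamma<\kappa$ includes at most $\lambda$ many members of $\mathcal C$.
It \emph{guesses} in a given model if, in that model, for every cofinal $A\s\kappa$ and every $\theta<\lambda$, some member of $\mathcal C$ of order-type $\theta$ is included in $A$.
\end{defn}

We recall a notion from \cite{BR}. A \emph{postprocessing function} $\Phi$ assigns to each club $x$ in a nonzero limit ordinal below $\kappa$ a club $\Phi(x)$ in the same ordinal,
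so that $\acc(\Phi(x))\s\acc(x)$ and $\Phi(x)\cap\gamma=\Phi(x\cap\gamma)$ for all $\gamma\in\acc(\Phi(x))$. The next fact builds on Rinot's work in \cite{Rin}.

\begin{fact}[{\cite[Lemma~3.3]{BR}}]\label{post} Suppose that $2^\lambda=\lambda^+$, that $\theta<\lambda$ is an infinite regular cardinal other than $\cf(\lambda)$, that $S\s E^\kappa_\theta$ is stationary,
and that $C_\delta$ is a club in $\delta$ of order-type $\theta$ for each $\delta\in S$.
Then there is a postprocessing function $\Phi$ such that, for every cofinal $A\s\kappa$, there is $\delta\in S$ with $\nacc(\Phi(C_\delta))\s A$.
\end{fact}

\begin{lemma}\label{guessV} If $2^\lambda=\lambda^+$, then some thin family guesses in $V$.
\end{lemma}
\begin{proof} For each regular $\theta\in(\cf(\lambda),\lambda)$, take $\langle C^\theta_\gamma\mid\gamma<\kappa\rangle$ and $S_\theta$ from Lemma~\ref{partial}, and then $\Phi_\theta$ from Fact~\ref{post}.
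Let $\mathcal C$ consist of all initial segments, proper or not, of the sets $\nacc(\Phi_\theta(C^\theta_\delta))$ for such $\theta$ and $\delta\in S_\theta$. Then $\mathcal C$ guesses.

If $\delta\in S_\theta$ and $\gamma\in\acc(\Phi_\theta(C^\theta_\delta))$, then $\Phi_\theta(C^\theta_\delta)\cap\gamma=\Phi_\theta(C^\theta_\gamma)$.
So every infinite $x\in\mathcal C$ is the union of a finite set and a set of the form $\nacc(\Phi_\theta(C^\theta_\gamma))$ with $\gamma\le\sup(x)$. Hence $\mathcal C$ is thin.
\end{proof}

When $2^\lambda=\lambda^+$, we fix a list $\langle h_\beta\mid\beta<\kappa\rangle$ of the functions in $H_\kappa$, in which each appears cofinally often.

\begin{lemma}\label{decode} Suppose that $2^\lambda=\lambda^+$, that $M$ is $V$ or a $\lambda$-distributive forcing extension of $V$, and that $\mathcal C\in V$ is a thin family that guesses in $M$.
For every $F:\mathcal C\to H_\kappa$ in $M$ and every $\theta<\lambda$, there is $x\in\mathcal C$ of order-type $\theta$ such that, for all $\beta\in x$,
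$$h_\beta(x\cap\beta)=F(x\cap\beta)\quad\text{and}\quad\rank(F(x\cap\beta))<\beta.$$
\end{lemma}
\begin{proof} For $\sigma<\kappa$, let $F_\sigma$ be the restriction of $F$ to the members of $\mathcal C$ included in $\sigma$. By thinness and distributivity, $F_\sigma\in(H_\kappa)^V$.
In $M$, define an increasing sequence $\langle\beta_\xi\mid\xi<\kappa\rangle$ as follows. Given $\sigma:=\sup_{\zeta<\xi}(\beta_\zeta+1)$, choose $\beta_\xi>\max\{\sigma,\rank(F_\sigma)\}$ with $h_{\beta_\xi}=F_\sigma$.
Any $x\in\mathcal C$ of order-type $\theta$ included in $\{\beta_\xi\mid\xi<\kappa\}$ is as required.
\end{proof}

\begin{lemma}\label{guessclosed} If $2^\lambda=\lambda^+$, then some thin family guesses in every extension by a ${<}\lambda$-strategically closed poset.
\end{lemma}
\begin{proof} Let $\mathcal C$ be given by Lemma~\ref{guessV}. Consider those $x\in\mathcal C$ such that, for all $\beta\in x$, the value $h_\beta(x\cap\beta)$ is an ordinal strictly between $\sup(x\cap\beta)$ and $\beta$.
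For each of them put $x^*:=\{h_\beta(x\cap\beta)\mid\beta\in x\}$, and let $\mathcal C^*$ be the family of all such $x^*$.
The map $\beta\mapsto h_\beta(x\cap\beta)$ is increasing, so $\otp(x^*)=\otp(x)$ and $\mathcal C^*$ is closed under initial segments.
If $x^*\s\gamma$, then at most one element of $x$ lies outside $\gamma$, so that $x^*$ is $(x\cap\gamma)^*$ with at most one more ordinal below $\gamma$. Thus $\mathcal C^*$ is thin.

Let $\PP$ be ${<}\lambda$-strategically closed, let $p$ force that $\dot A$ is cofinal in $\kappa$, and let $\theta<\lambda$ be an infinite cardinal.
Fix a winning strategy for Even in the game of length $\theta^+$.
By recursion on $i\le\theta$, attach to every $x\in\mathcal C$ of order-type $i$ an ordinal $F(x)$ and a partial play of length $2i+2$, as follows.
Take the union of the plays attached to the proper initial segments of $x$, and let Even move according to the strategy.
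Then let Odd play a condition below $p$ that forces some specific ordinal $F(x)>\sup(x)$ into $\dot A$. Let $F(x):=0$ for all other $x\in\mathcal C$.

Let $x$ be given by Lemma~\ref{decode}, applied in $V$ to $F$ and $\theta$. Then $x^*\in\mathcal C^*$ has order-type $\theta$, and the last move of the play attached to $x$ extends $p$ and forces $x^*\s\dot A$.
\end{proof}

\begin{fact}[Todorcevic \cite{T87}; see {\cite[Chapter~6]{T07}}]\label{rho} If $\square^*_\lambda$ holds, then there are injections $\pi_\delta:\delta\to\lambda$, for $\delta<\kappa$,
such that $|\{\pi_\delta\restriction\gamma\mid\gamma\le\delta<\kappa\}|\le\lambda$ for all $\gamma<\kappa$.
\end{fact}

Namely, $\pi_\delta$ is the full code $\rho_0(\cdot,\delta)$ of the walk along a transversal of the weak square, composed with a bijection from ${}^{<\omega}\lambda$ to $\lambda$.
The next lemma makes no assumption on $2^\lambda$.

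\begin{lemma}\label{guessdist} If $\lambda$ is a strong limit and $\square^*_\lambda$ holds, then some thin family guesses in every $\lambda$-distributive forcing extension.
\end{lemma}
\begin{proof} Let $\mathcal C$ consist of the sets $\pi_\delta^{-1}[a]\cap\gamma$, where $\gamma\le\delta<\kappa$ and $a$ is a bounded subset of $\lambda$. There are only $\lambda$ many such $a$, so $\mathcal C$ is thin.

In a $\lambda$-distributive extension, let $A\s\kappa$ be cofinal and let $\theta<\lambda$. Pick $\delta<\kappa$ with $|A\cap\delta|=\lambda$.
Some subset $a$ of $\pi_\delta[A\cap\delta]$ of size $|\theta|^+$ is bounded in $\lambda$, and $a\in V$. Then $\pi_\delta^{-1}[a]$ is a member of $\mathcal C$ that is included in $A$ and has order-type greater than $\theta$.
\end{proof}

\begin{thm}\label{mainsing} Suppose that $2^\lambda=\lambda^+$ and there is a $\kappa$-Aronszajn tree. Suppose that $\PP$ is a $\lambda$-distributive poset of size at most $\kappa$, and that $\mathcal C$ is a thin family that guesses in every extension by $\PP$.
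Then $\PP$ is absorbed by a normal $\lambda$-distributive $\kappa$-Aronszajn tree.
\end{thm}
\begin{proof} Passing to the separative quotient, we may use the setup of Section~\ref{sec1}.
By Shelah's theorem \cite{Sh10}, $2^\lambda=\lambda^+$ implies $\diamondsuit(\kappa)$. So fix $\langle d_\gamma\mid\gamma<\kappa\rangle$, with $d_\gamma:\gamma\to\kappa\cup\PP$,
such that every $f:\kappa\to\kappa\cup\PP$ satisfies $f\restriction\gamma=d_\gamma$ for stationarily many $\gamma$.
Let $\mathcal P_\gamma$ consist of all sequences of length $\gamma$, other than $d_\gamma$, that have the form
$$\bigcup_{\beta\in x}h_\beta(x\cap\beta)(\iota)$$
for some $\iota<\lambda$ and some $x\in\mathcal C$ with $x\s\gamma$. Then $|\mathcal P_\gamma|\le\lambda$.
By Lemma~\ref{basic}, $T:=T(\vec{\mathcal P})$ is a normal $\kappa$-Aronszajn tree that absorbs $\PP$.

Let $\theta<\lambda$ be an infinite cardinal, let $\langle D_i\mid i<\theta\rangle$ be dense open subsets of $T$, and let $r\in T$.
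We must find an extension of $r$ in $\bigcap_{i<\theta}D_i$. Its existence is absolute, so we may work in $V[G]$, where $G$ is $\PP$-generic and $r\in T_G$.

By adding to $r$ one stop at $\theta^+$ different places, we obtain pairwise incomparable extensions $\langle r_\iota\mid\iota<\theta^+\rangle$ of $r$ in $T_G$.
For $\iota<\theta^+$ and $x\in\mathcal C$ of order-type at most $\theta$, define $t^x_\iota$ and $s^x_\iota$ by recursion on $i:=\otp(x)$. Put
$$t^x_\iota:=r_\iota\cup\bigcup_{\beta\in x}s^{x\cap\beta}_\iota.$$
If $i<\theta$ and $t^x_\iota\in T_G$, use Lemma~\ref{generic}(1) to choose an extension $s^x_\iota\in T_G\cap D_i$ of $t^x_\iota$ with a stop above $\sup(x)$. Otherwise, let $s^x_\iota:=\emptyset$.
Let $F(x):=\langle s^x_\iota\mid\iota<\theta^+\rangle$, and let $F$ take the value $\emptyset$ on the rest of $\mathcal C$.

Let $x$ be given by Lemma~\ref{decode} for $F$ and $\theta$. Each $d_\gamma$ extends at most one of the nodes $r_\iota$.
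So we may fix $\iota<\theta^+$ such that $r_\iota\nsubseteq d_{\sup(y)}$ for all initial segments $y$ of $x$, including $x$ itself.

\begin{claim} $t^y_\iota\in T_G$ for every initial segment $y$ of $x$.
\end{claim}
\begin{proof} By induction on $\otp(y)$. If $y$ is empty, then $t^y_\iota=r_\iota$. If $y$ has a maximum $\beta$, then $t^y_\iota=s_\iota^{y\cap\beta}$.

Otherwise, let $\gamma:=\sup(y)$. The nodes $s_\iota^{y\cap\beta}$, for $\beta\in y$, form a chain in $T_G$ with union $t^y_\iota$.
The node $s_\iota^{y\cap\beta}$ equals $h_\beta(y\cap\beta)(\iota)$, has length less than $\beta$, and has a stop above $\sup(y\cap\beta)$.
So $t^y_\iota$ has length $\gamma$, and $\gamma$ is a limit of its stops. It extends $r_\iota$, and hence differs from $d_\gamma$.
Thus $t^y_\iota\in\mathcal P_\gamma$, and Lemma~\ref{generic}(2) applies.
\end{proof}

The node $t^x_\iota$ extends $r$, as well as a member of each $D_i$. This completes the proof.
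\end{proof}

\begin{cor}\label{corA} Theorem~A holds.
\end{cor}
\begin{proof} Lemma~\ref{guessclosed} and Theorem~\ref{mainsing} give $(1)\implies(2)$, and $(3)\implies(1)$ is trivial.
For $(2)\implies(3)$, absorb Jensen's poset for adding a $\square_\lambda$-sequence by initial segments. It has size $2^\lambda$ and is $(\lambda+1)$-strategically closed (see \cite{CFM}).
The tree preserves $\lambda^+$, so the generic sequence witnesses $\square_\lambda$ in the extension by the tree.
\end{proof}

\begin{cor}\label{corB} Theorem~B holds.
\end{cor}
\begin{proof} A poset absorbed by a $\lambda$-distributive tree adds no $\lambda$-sequences of ordinals, so it is $\lambda$-distributive.
Conversely, the restrictions of the injections of Fact~\ref{rho} form a $\kappa$-Aronszajn tree, so Lemma~\ref{guessdist} and Theorem~\ref{mainsing} apply.
\end{proof}

\section{Inaccessible cardinals}\label{sec3}

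In this section, $\kappa$ is strongly inaccessible. The size of the levels is no longer an obstacle, but we must exclude cofinal branches without a diamond sequence.
We do so with a relative of the off-center club guessing of Eisworth and Shelah \cite{ES}. Write $\Gamma:=E^\kappa_\omega\setminus\{\omega\}$.

\begin{lemma}\label{large} One can assign to each $\gamma\in\Gamma$ an increasing sequence $\langle\gamma_n\mid n<\omega\rangle$ of infinite ordinals converging to $\gamma$, and subsets $\langle L_{\gamma,n}\mid n<\omega\rangle$ of $\gamma$, so that:
\begin{enumerate}
\item $|L_{\gamma,n}|\le|\gamma_n|$, and every element of $L_{\gamma,n}$ has cofinality greater than $\gamma_n$;
\item for every club $E\s\kappa$, there is $\gamma\in\Gamma$ such that $L_{\gamma,n}\cap E\neq\emptyset$ for all $n<\omega$.
\end{enumerate}
\end{lemma}
\begin{proof} We may assume that $\min(e_\gamma)\ge\omega$ for all $\gamma\in\Gamma$. For an infinite $u\s\omega$, write $\gamma^u_n:=e_\gamma(u(n))$.
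Given a countable family $\mathcal D$ of clubs containing $0$, let $H^{u,\mathcal D}_{\gamma,n}$ be the least set $H$ such that:
\begin{itemize}
\item $\gamma^u_{n+1}\in H$;
\item $\drop_D(\alpha)\in H$ for all $\alpha\in H$ and $D\in\mathcal D$;
\item $e_\alpha\s H$ for all $\alpha\in H$ with $\cf(\alpha)\le\gamma^u_n$.
\end{itemize}
Let $L^{u,\mathcal D}_{\gamma,n}$ be the set of its elements of cofinality greater than $\gamma^u_n$. Each pair $(u,\mathcal D)$ gives an assignment satisfying Clause~(1). Suppose that none satisfies Clause~(2).

As $2^{\aleph_0}<\kappa$, we can recursively choose clubs $\langle D_k\mid k<\omega_1\rangle$ containing $0$ such that, writing $\mathcal D_k:=\{D_l\mid l<k\}$,
the club $D_k$ is a counterexample to Clause~(2) for $(u,\mathcal D_k)$, for all $u$ at once. Put $E:=\bigcap_{k<\omega_1}D_k$.

Since $\kappa$ is a limit cardinal, there is $\gamma\in\Gamma$ in which $\{\cf(\beta)\mid\beta\in E\cap\gamma\}$ is cofinal.
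Choose an infinite $u\s\omega$ and ordinals $\beta_n\in E$ such that $\gamma^u_n<\cf(\beta_n)\le\beta_n\le\gamma^u_{n+1}$ for all $n$. Put
$$\beta^k_n:=\min(H^{u,\mathcal D_k}_{\gamma,n}\setminus\beta_n).$$
For each $n$, this ordinal is nonincreasing in $k$. So there is $k<\omega_1$ such that $\beta^k_n=\beta^{k+1}_n$ for all $n$.

Let $n<\omega$ and write $\alpha:=\beta^k_n$. The ordinal $\drop_{D_k}(\alpha)$ belongs to $H^{u,\mathcal D_{k+1}}_{\gamma,n}\cap[\beta_n,\alpha]$, so it equals $\alpha$. That is, $\alpha\in D_k$.
If $\cf(\alpha)\le\gamma^u_n$, then $\alpha>\beta_n$, and $e_\alpha$ is a subset of $H^{u,\mathcal D_k}_{\gamma,n}$ that meets $[\beta_n,\alpha)$, contradicting the minimality of $\alpha$.
So $\alpha\in L^{u,\mathcal D_k}_{\gamma,n}\cap D_k$. As $n$ was arbitrary, this contradicts the choice of $D_k$.
\end{proof}

\begin{thm}\label{maininacc} If there is a $\kappa$-Aronszajn tree, then every ${<}\kappa$-distributive poset $\PP$ of size at most $\kappa$ is absorbed by a normal ${<}\kappa$-distributive $\kappa$-Aronszajn tree.
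\end{thm}
\begin{proof} We use the setup of Section~\ref{sec1} and the assignment of Lemma~\ref{large}. Let $\mathcal P_\gamma$ consist of all sequences $s$ of length $\gamma$ such that:
\begin{itemize}
\item every value of $s$ is either some $p_\eta$ with $\eta<\gamma$, or a value of a node of $K$ of length at most $\gamma$;
\item if $\gamma\in\Gamma$, then for some $n<\omega$, no element of $L_{\gamma,n}$ is a limit of stops of $s$.
\end{itemize}
By inaccessibility, $|\mathcal P_\gamma|<\kappa$. So $T:=T(\vec{\mathcal P})$ is a normal $\kappa$-tree that absorbs $\PP$.
Suppose that $f$ is the union of a cofinal branch, and apply Lemma~\ref{large}(2) to the club of its limits of stops.
The resulting $\gamma$ is itself a limit of stops, and $f\restriction\gamma\notin\mathcal P_\gamma$. This contradicts Lemma~\ref{basic}(3), so $T$ is Aronszajn.

Let $\theta<\kappa$ be an infinite cardinal, let $\langle D_i\mid i<\theta\rangle$ be dense open subsets of $T$, and let $r\in T$.
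Work in $V[G]$, where $r\in T_G$. Here $\kappa$ is still inaccessible, and there are no new sequences of length less than $\kappa$.
By Lemma~\ref{generic}(1), there is a club $E\s\kappa$ with the following property. Whenever $\alpha<\eta\in E$, $i<\theta$, and $s\in T_G$ has length less than $\eta$,
the node $s$ has an extension in $T_G\cap D_i$ of length less than $\eta$ that has new stops, all of them above $\alpha$.

Choose an increasing continuous sequence $\langle c_i\mid i\le\theta\rangle$ below $\kappa$ such that $c_0>\max\{\theta,\dom(r)\}$,
and each $c_{i+1}$ is a cardinal of cofinality $\theta^+$ with $|E\cap c_{i+1}|=c_{i+1}$. Put
$$L:=\bigcup\{L_{c_l,n}\mid l\le\theta,\ \cf(l)=\omega,\ n<\omega\}.$$
A set $L_{\gamma,n}$ can meet $c_{i+1}$ only if $\gamma_n<c_{i+1}$, in which case $|L_{\gamma,n}|<c_{i+1}$. As $\cf(c_{i+1})>\theta$, we get $|L\cap c_{i+1}|<c_{i+1}$.
So for each $i<\theta$, there are consecutive elements $\alpha_i<\eta_i$ of $E\cap(c_i,c_{i+1})$ with $[\alpha_i,\eta_i]\cap L=\emptyset$.

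We build an increasing sequence $\langle s_i\mid i\le\theta\rangle$ in $T_G$, with $s_0:=r$ and $\dom(s_i)\le c_i$.

$\br$ Given $s_i$, choose an extension $s_{i+1}\in T_G\cap D_i$ of length less than $\eta_i$ that has new stops, all of them above $\alpha_i$.

$\br$ For a nonzero limit $l\le\theta$, let $s_l:=\bigcup_{i<l}s_i$. Then $s_l\in V$, its length is $\gamma:=c_l$, and $\gamma$ is a limit of its stops.
By Lemma~\ref{generic}(2), it suffices to show that $s_l\in\mathcal P_\gamma$. The first requirement is clear.
If $\gamma\in\Gamma$, take $n$ with $\gamma_n\ge c_0$. A limit of stops of $s_l$ above $c_0$ either lies in some $[\alpha_i,\eta_i]$, or equals $c_{l'}$ for a limit $l'\le l$.
In the first case it is outside $L$, and in the second its cofinality is at most $\theta<\gamma_n$. In neither case does it belong to $L_{\gamma,n}$.

Then $s_\theta$ extends $r$ and belongs to every $D_i$.
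\end{proof}

\begin{cor}\label{corC} Theorem~C holds.
\end{cor}
\begin{proof} An inaccessible $\kappa$ carries an Aronszajn tree iff it is not weakly compact, and a poset absorbed by a ${<}\kappa$-distributive tree is ${<}\kappa$-distributive.
Now apply Theorem~\ref{maininacc}, using the trivial poset for the last assertion.
\end{proof}

\section{A distributive poset in place of diamond}\label{sec4}

In this section, $\lambda$ is a singular strong limit, $\kappa=\lambda^+$ and $\nu=\cf(\lambda)$. Fix an increasing sequence $\langle\lambda_m\mid m<\nu\rangle$ of cardinals above $\nu$ converging to $\lambda$.
We begin with the usual base-tree argument, which goes back to Balcar, Pelant and Simon \cite{BPS}.

\begin{lemma}\label{base} Suppose that there is an atomless $\lambda$-distributive poset of size at most $\kappa$. Then there is a downward closed $Q\s{}^{<\kappa}\kappa$ of size $\kappa$
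that is $\lambda$-distributive, in which every node has extensions of all greater lengths below $\kappa$, and which satisfies one of the following:
\begin{enumerate}
\item $Q$ is a $\kappa$-Souslin tree;
\item $z{}^\smallfrown\langle\xi\rangle\in Q$ for all $z\in Q$ and $\xi<\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof} We may assume that the poset $\{p_\alpha\mid\alpha<\kappa\}$ is separative. By passing to a cone, we may also assume that it either has the $\kappa$-cc or has an antichain of size $\kappa$ below every condition.
We recursively define the levels of $Q$, together with a condition $q_z$ for each node $z$ of successor length.
Let $O_z$ be the set of common lower bounds of $\{q_{z\restriction(\beta+1)}\mid\beta<\dom(z)\}$.
A sequence $z$ of limit length (or of length $0$) is put in $Q$ iff its proper initial segments are in $Q$ and $O_z\neq\emptyset$.

Given $z\in Q$ of length $\alpha$, choose a maximal antichain in $O_z$, each of whose elements is below $p_\alpha$ or incompatible with $p_\alpha$.
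We require it to have at least two elements in the first case, and $\kappa$ elements in the second.
Enumerate it injectively as $\langle q_{z^\smallfrown\langle\xi\rangle}\mid\xi<\mu\rangle$, where $\mu$ is its cardinality. This defines the immediate successors of $z$.

The sets $O_z$ for $z$ on a given level are pairwise disjoint. Their union is dense, by induction on the level, using distributivity at limits.
So $|Q|=\kappa$, every node has extensions of all greater lengths, and $z\mapsto q_z$ maps the nodes of successor length isomorphically onto a dense set.
Hence $Q$ is $\lambda$-distributive. In the first case, $Q$ is a splitting tree with no antichain of size $\kappa$, so it is Souslin.
\end{proof}

The next lemma is a variant of the standard derivation of coherent matrices and indexed squares from $\square_\lambda$ (cf.~\cite{CFM,LL,T07}). The additional feature we need is Clause~(3).

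\begin{lemma}\label{matrix} Suppose that $\langle C_\delta\mid\delta\in\acc(\kappa)\rangle$ is a $\square_\lambda$-sequence whose clubs have order-type less than $\lambda$.
Let $\varepsilon<\lambda$ have cofinality $\nu$, and put $X:=\{\delta\in\acc(\kappa)\mid\otp(C_\delta)=\varepsilon\}$. There is a matrix $\langle A^\delta_m\mid\delta<\kappa,m<\nu\rangle$ such that:
\begin{enumerate}
\item $\langle A^\delta_m\mid m<\nu\rangle$ is $\s$-increasing with union $\delta$, and $|A^\delta_m|\le\lambda_m$;
\item if $\gamma\in A^\delta_m$, then $A^\gamma_m=A^\delta_m\cap\gamma$;
\item if $\delta\in X$, then every $A^\delta_m$ is bounded in $\delta$.
\end{enumerate}
\end{lemma}
\begin{proof} Whenever $\otp(C_\delta)>\varepsilon$, remove from $C_\delta$ its first $\varepsilon+1$ elements. The sequence stays coherent, and now $\acc(C_\delta)\cap X=\emptyset$ for all $\delta$, where $X$ retains its original meaning.
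Let $m(\delta)$ be the least $m$ with $\otp(C_\delta)\le\lambda_m$.
We define the matrix by recursion on $\delta$, ensuring also that $\acc(C_\delta)\s A^\delta_{m(\delta)}$ for $\delta\in\acc(\kappa)\setminus X$.
Let $A^0_m:=\emptyset$ and $A^{\beta+1}_m:=A^\beta_m\cup\{\beta\}$. For $\delta\in\acc(\kappa)$ there are two cases.

$\br$ Suppose that $\delta\notin X$ and $\acc(C_\delta)$ is cofinal in $\delta$. Let $A^\delta_m:=\emptyset$ for $m<m(\delta)$, and $A^\delta_m:=\bigcup_{\alpha\in\acc(C_\delta)}A^\alpha_m$ for $m\ge m(\delta)$.
If $\alpha<\alpha'$ are in $\acc(C_\delta)$, then $\alpha'\notin X$, $\alpha\in\acc(C_{\alpha'})$ and $m(\alpha')\le m(\delta)$, so that $\alpha\in A^{\alpha'}_{m(\delta)}$.
Thus we are taking the union of at most $\lambda_m$ sets that end-extend one another, and all requirements are preserved.

$\br$ Otherwise, $\cf(\delta)\in\{\omega,\nu\}$. Choose an increasing sequence $\langle\beta_i\mid i<\cf(\delta)\rangle$ cofinal in $\delta$, with $\beta_0=\max(\acc(C_\delta))$ if this maximum exists.
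Let $I_m$ be the set of all $i<\cf(\delta)$ such that $i\le m$ and $\beta_{j}\in A^{\beta_{j'}}_m$ whenever $j<j'\le i$.
The sets $I_m$ are nonempty initial segments of $\cf(\delta)$ that increase with $m$. As $\nu$ is regular, their union is $\cf(\delta)$.
Put $A^\delta_m:=\bigcup_{i\in I_m}(A^{\beta_i}_m\cup\{\beta_i\})$. Clauses (1) and~(2) follow, and $A^\delta_m$ is bounded in $\delta$ if $\cf(\delta)=\nu$.
Finally, if $\delta\notin X$ and $\acc(C_\delta)\neq\emptyset$, then $\acc(C_\delta)=\acc(C_{\beta_0})\cup\{\beta_0\}\s A^\delta_{m(\delta)}$.
\end{proof}

Let $\mathcal U$ be the set of cofinal subsets of $\nu$, and note that $|\mathcal U|<\lambda$.
Call $\mathcal V\s\mathcal U$ \emph{large} if for every $g:\nu\to\nu$, there are $u\in\mathcal V$ and $m<\nu$ such that $u$ misses the open interval $(m,g(m))$.

\begin{lemma}\label{pieces} If $\mathcal U=\bigcup_{l<\nu}\mathcal U_l$, then some $\mathcal U_l$ is large.
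\end{lemma}
\begin{proof} Suppose that $g_l$ witnesses that $\mathcal U_l$ is not large, for each $l<\nu$. Put $g(m):=\sup_{l\le m}g_l(m)$.
Choose $u\in\mathcal U$ so sparse that it misses $(m,g(m))$ for all $m\in u$. If $u\in\mathcal U_l$, then any $m\in u\setminus l$ contradicts the choice of $g_l$.
\end{proof}

In the coming proof, the values of a node of $Q$ serve as instructions for building nodes of our tree.
A parameter $u\in\mathcal U$ coarsens the matrix and determines which instructions are obeyed.
This is inspired by Todorcevic's derivation of a Souslin tree from a coherent sequence and a Cohen real \cite{T87}. Having no generic parameter, we use all parameters at once.

\begin{thm}\label{thin} Suppose that $\square_\lambda$ holds, and that $Q$ is as in Lemma~\ref{base} and satisfies Clause~(2) of that lemma. Then there is a normal $\lambda$-distributive $\kappa$-Aronszajn tree.
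\end{thm}
\begin{proof} As $\lambda$ is singular, we may fix a $\square_\lambda$-sequence $\vec C$ whose clubs have order-type less than $\lambda$.
The sets $X_\varepsilon:=\{\delta\in\acc(\kappa)\mid\otp(C_\delta)=\varepsilon\}$, for $\varepsilon<\lambda$, are pairwise disjoint. Fix $Y\s\kappa$ that splits each stationary one into two stationary pieces.
Since $\square^*_\lambda$ holds, we have the injections $\langle\pi_\delta\mid\delta<\kappa\rangle$ of Fact~\ref{rho}, the thin family $\mathcal C$ of Lemma~\ref{guessdist}, and a tree $K$ as in Section~\ref{sec1}.

Choose $B\s\kappa$ such that $W:=L[B]$ contains all of these objects, as well as $Q$, $H_\lambda$ and $\langle\lambda_m\mid m<\nu\rangle$.
Then $\kappa=(\lambda^+)^W$, and $2^\lambda=\kappa$ holds in $W$ by condensation. Fix in $W$ an enumeration $\langle a_\xi\mid\xi<\kappa\rangle$ of $(H_\kappa)^W$.

Let $Z$ be the set of all $z\in Q$ whose length $\delta$ has cofinality $\nu$ and which satisfy:
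\begin{itemize}
\item[(Z1)] $z=\bigcup_{\xi\in x}a_\xi$ for some $x\in\mathcal C$ with $x\s\delta$;
\item[(Z2)] $z(\eta)<\delta$ and $\rank(a_{z(\eta)})<\delta$ for all $\eta<\delta$.
\end{itemize}
By (Z1), $Z$ has at most $\lambda$ elements of each length. We write $b:\kappa\to\kappa$ for the union of a $Q$-generic filter over $V$.

\begin{claim} In $V[b]$, the set $\{\delta<\kappa\mid b\restriction\delta\in Z\}$ is stationary.
\end{claim}
\begin{proof} Let $E$ be a club in $V[b]$. We may assume that $b\restriction\delta$ satisfies (Z2) for all $\delta\in E$.
Choose a cofinal $A\s\kappa$ such that $a_\xi$ is an initial segment of $b$ for all $\xi\in A$.
By thinning out, arrange that for all $\xi<\xi'$ in $A$, we have $\xi<\dom(a_{\xi'})$, and some point of $E$ lies between $\max\{\xi,\dom(a_\xi)\}$ and $\xi'$.
As $\mathcal C$ guesses in $V[b]$, there is $x\in\mathcal C$ of order-type $\nu$ included in $A$. Then $\delta:=\sup(x)$ is in $E$, and $b\restriction\delta=\bigcup_{\xi\in x}a_\xi$.
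\end{proof}

So, after replacing $Y$ by its complement if necessary, there are $z_0\in Q$ and $\varepsilon<\lambda$ such that $z_0$ forces $\{\delta\in X_\varepsilon\setminus Y\mid b\restriction\delta\in Z\}$ to be stationary.
Write $X:=X_\varepsilon$. Then $\cf(\varepsilon)=\nu$, and $X\cap Y$ is stationary in $V$.
From now on, we keep in $Z$ only the nodes whose length is in $X\setminus Y$. Applying Lemma~\ref{matrix} in $W$, fix a matrix $\langle A^\delta_m\mid\delta<\kappa,m<\nu\rangle$ for $X$.

Our tree will be $T:=T(\vec{\mathcal P})$, where the poset $\PP$ of Section~\ref{sec1} has just one element. We define $\mathcal P_\delta$ by recursion on $\delta$, noting that $\vec{\mathcal P}\restriction\delta$ determines the nodes of $T$ of length less than $\delta$.
At stage $\delta$, we also define a set $N(z,r,u)$ for every $z\in Z$ of length $\delta$, every $r\in T$ of length less than $\delta$, and every $u\in\mathcal U$.
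Let $R(z,r,u)$ be the set of all $\eta\in(\dom(r),\delta)$ such that:
\begin{itemize}
\item[(R1)] $z\restriction\eta\in Z$;
\item[(R2)] for every $m\in u$, either $A^\delta_m=A^\eta_m$ or $\{\eta,z(\eta)\}\s A^\delta_m$;
\item[(R3)] $a_{z(\eta)}$ is a function defined at $u$, and $a_{z(\eta)}(u)$ is a node of $T$ that extends $N(z\restriction\eta,r,u)$ and has a stop above $\eta$.
\end{itemize}
By (Z2), only nodes of length less than $\delta$ are relevant to (R3). Put
$$N(z,r,u):=r\cup\bigcup\{a_{z(\eta)}(u)\mid\eta\in R(z,r,u)\}.$$
If $\delta\in X\cap Y$, let $\mathcal P_\delta:=\emptyset$. Otherwise, let $\mathcal P_\delta$ consist of the sets $N(z,r,u)$ just defined,
together with all sets of the form $\bigcup_{\xi\in x}a_\xi(u)$, where $u\in\mathcal U$ and $x\s A^\delta_m$ for some $m<\nu$.

As $\lambda$ is a strong limit, it follows by induction that $|\mathcal P_\delta|\le\lambda$. Since $X\cap Y$ is stationary, Lemma~\ref{basic} shows that $T$ is a normal $\kappa$-Aronszajn tree.
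Moreover, $T\s W$. Indeed, $W$ contains $\mathcal U$ and all subsets of each $A^\delta_m$,
and every node is assembled from a shorter node or a member of some $\mathcal P_\gamma$, and a node of $K$, as in the proof of Lemma~\ref{basic}(2). So the recursion has the same outcome in $W$ and in $V$.

\begin{claim}\label{isnode} Every $N(z,r,u)$ is a node of $T$.
\end{claim}
\begin{proof} Write $\delta:=\dom(z)$ and $R:=R(z,r,u)$. Suppose that $\eta<\eta'$ are in $R$.
For every $m\in u$, both alternatives of (R2) for $\eta'$ give $A^{\eta'}_m=A^\delta_m\cap\eta'$. Also $z(\eta)<\eta'$, by (Z2) for $z\restriction\eta'$.
It follows that $\eta\in R(z\restriction\eta',r,u)$, and hence
$$a_{z(\eta)}(u)\s N(z\restriction\eta',r,u)\s a_{z(\eta')}(u).$$
So $N(z,r,u)$ is the union of a chain of nodes. We are done if $R$ is empty or has a maximum.

Otherwise, put $\gamma:=\sup(R)$. By (Z2) and (R3), $N(z,r,u)$ has length $\gamma$, and $\gamma$ is a limit of its stops. By Lemma~\ref{generic}(2), it suffices to show that it belongs to $\mathcal P_\gamma$.
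This is clear if $\gamma=\delta$, since $\delta\notin Y$. If $\gamma<\delta$, pick $m\in u$ with $\gamma\in A^\delta_m$.
For every $\eta\in R$, the first alternative of (R2) fails at $m$, so $\{\eta,z(\eta)\}\s A^\delta_m\cap\gamma=A^\gamma_m$.
In particular, $A^\gamma_m$ is cofinal in $\gamma$, so that $\gamma\notin X$. Now $x:=\{z(\eta)\mid\eta\in R\}$ witnesses that $N(z,r,u)\in\mathcal P_\gamma$.
\end{proof}

Towards a contradiction, suppose that $\theta<\lambda$ is a cardinal, $\langle D_i\mid i<\theta\rangle$ are dense open subsets of $T$, and $r\in T$ has no extension in $\bigcap_{i<\theta}D_i$.
For each $z\in Z$ longer than $r$, choose $\varphi_z:\mathcal U\to\theta$ such that $N(z,r,u)\notin D_{\varphi_z(u)}$ for all $u\in\mathcal U$.
There are fewer than $\lambda$ functions from $\mathcal U$ to $\theta$. So there are one such function $\varphi$ and an extension $z_1\in Q$ of $z_0$ such that,
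letting $Z^*$ be the set of those $z$ with $\varphi_z=\varphi$, the node $z_1$ forces that
$$S:=\{\delta<\kappa\mid b\restriction\delta\in Z^*\}$$
is stationary. In $V[b]$, call $\eta\in S$ \emph{typical} if for every $m<\nu$, there is $\delta\in S$ above $\eta$ such that $A^\delta_l=A^\eta_l$ for all $l\le m$.

\begin{claim} Some $z\in Z^*$ forces that $\dom(z)$ is typical.
\end{claim}
\begin{proof} Work in $V[b]$, and suppose that stationarily many $\eta\in S$ are not typical, as witnessed by some $m$.
Each such $\eta$ is in $X$, so there are $\gamma<\eta$ and $m'\ge m$ with $A^\eta_m\s\gamma$ and $\gamma\in A^\eta_{m'}$. Then $A^\eta_m\s A^\gamma_{m'}$.
By Fodor's lemma, the triple $(m,m',\gamma)$ is constant on a stationary set. On that set, $\langle A^\eta_l\mid l\le m\rangle$ takes at most $2^{\lambda_{m'}}<\lambda$ values.
So it takes the same value at two points, contradicting the choice of $m$ for the smaller one.

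Thus there is a name $\dot E$ for a club all of whose points in $S$ are typical. Let $b$ be generic with $z_1\s b$.
In $V[b]$, there are club many $\eta$ such that $b\restriction\eta$ forces cofinally many ordinals below $\eta$ into $\dot E$, and hence forces $\eta\in\dot E$.
Choose such an $\eta$ in $S$, and let $z:=b\restriction\eta$.
\end{proof}

Fix such a $z$, put $\eta:=\dom(z)$, and work in $V$. For each $u\in\mathcal U$, Claim~\ref{isnode} lets us choose $F(u)\in D_{\varphi(u)}$ that extends $N(z,r,u)$ and has a stop above $\eta$.

\begin{claim} There are a large $\mathcal V\s\mathcal U$ and $\xi<\kappa$ such that $a_\xi=F\restriction\mathcal V$.
\end{claim}
\begin{proof} As $T\s W$ and $|\mathcal U|<\kappa$, there are $\alpha<\kappa$ and $\psi:\mathcal U\to\alpha$ such that $F(u)=a_{\psi(u)}$ for all $u$.
By Lemma~\ref{pieces}, there is $l<\nu$ for which $\mathcal V:=\{u\in\mathcal U\mid\pi_\alpha(\psi(u))<\lambda_l\}$ is large.
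The function $(\pi_\alpha\circ\psi)\restriction\mathcal V$ belongs to $H_\lambda$, and hence to $W$. Therefore $F\restriction\mathcal V\in(H_\kappa)^W$.
\end{proof}

Now let $b$ be generic with $z{}^\smallfrown\langle\xi\rangle\s b$, so that $\eta$ is typical and $b(\eta)=\xi$.
For each $m<\nu$, pick $\delta_m\in S$ above $\eta$ such that $A^{\delta_m}_l=A^\eta_l$ for all $l\le m$.
By (Z2) we have $\xi<\delta_m$, so there is $g(m)<\nu$ with $\{\eta,\xi\}\s A^{\delta_m}_{g(m)}$.
By the distributivity of $Q$, the function $g$ is in $V$. As $\mathcal V$ is large, there are $u\in\mathcal V$ and $m<\nu$ such that $u$ misses $(m,g(m))$.

Put $\delta:=\delta_m$, and let $l\in u$. If $l\le m$, then $A^\delta_l=A^\eta_l$. Otherwise $l\ge g(m)$, and then $\{\eta,b(\eta)\}\s A^\delta_l$.
So $\eta$ satisfies (R2) with respect to $b\restriction\delta$ and $u$. It satisfies (R1) and (R3) because $b\restriction\eta=z$ and $a_{b(\eta)}(u)=F(u)$.
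Consequently, the node $N(b\restriction\delta,r,u)$ extends $F(u)$, and so belongs to $D_{\varphi(u)}$. This contradicts $b\restriction\delta\in Z^*$.
\end{proof}

\begin{cor}\label{corD} Theorem~D holds.
\end{cor}
\begin{proof} A normal $\kappa$-Aronszajn tree is an atomless poset of size $\kappa$, so $(1)\implies(2)$.
Conversely, let $Q$ be given by Lemma~\ref{base}. If $Q$ is Souslin, then it is itself a normal $\lambda$-distributive $\kappa$-Aronszajn tree. Otherwise, apply Theorem~\ref{thin}.
\end{proof}

\end{document}
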